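\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,mathrsfs,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathscr{K}\mathscr{K}}
\newcommand{\Lh}{\widehat{\mathscr{L}}_{\widehat{\mathbb{G}}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Tr}{\mathrm{Tr}}
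\newcommand{\alg}{\mathrm{alg}}

\title{\textbf{Minimal actions with property (T) and the strong Baum-Connes property for discrete quantum groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the dual of a compact quantum group $\G$ has the strong Baum-Connes property if and only if a single object, $C(\G)$ with its two translation actions, is built in $KK^{\G^{cop}\times\G}$ from tensor products of torsion actions. It follows that the property fails for every discrete quantum group with a non-trivial finite quantum subgroup. In particular it fails for $\mathbb{Z}/2$, and it holds for the dual of a compact Lie group exactly when the group is connected. It also follows that the property is stable under direct products, and that it forces the full and reduced C$^*$-algebras of the Drinfeld double to be $KK$-equivalent. The main tool is a construction, for every $\G$, of a minimal action whose fixed point algebra is a II$_1$ factor with property (T).
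\end{abstract}

\tableofcontents

\section{\textsc{Introduction}}

Let $G$ be a torsion-free countable group. The strong Baum-Connes property says that every $G$-C$^*$-algebra can be built in equivariant $KK$-theory from algebras $C\otimes c_0(G)$ \cite{MN1}. It suffices to check this for the algebra $\C$, since one can then tensor with any other $G$-C$^*$-algebra. This reduction to one object is behind the usual formulation $\gamma=1$, and behind the stability of the property under direct products.

For the dual $\widehat{\G}$ of a compact quantum group, R.~Meyer and R.~Nest proposed to take as building blocks the \emph{torsion actions}, that is, the ergodic actions of $\G$ on finite dimensional C$^*$-algebras $T$ \cite{MN2,Me1}. The corresponding assembly map was constructed by Y.~Arano and A.~Skalski \cite{AS}, and studied through projective representations by K.~De Commer, R.~Martos and R.~Nest \cite{DMN}. In this setting $\widehat{\G}$ has the \emph{strong Baum-Connes property} if the algebras $C\otimes T$, with $C$ an arbitrary separable C$^*$-algebra, generate the Kasparov category of $\G$. The property holds for duals of compact connected groups \cite{MN2}, for free orthogonal and unitary quantum groups \cite{Vo1,VV}, for quantum automorphism groups \cite{Vo2} and for certain free wreath products \cite{FM}. It underlies the $K$-theory computations for these quantum groups.

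Two basic questions have, to our knowledge, remained open. First, $\G$-C$^*$-algebras cannot be tensored, and no reduction to a single object was known. C.~Voigt's proof for $SU_q(2)$ avoids the difficulty by working equivariantly for the Drinfeld double, but it was not clear that such extra equivariance is necessary. Second, it was not known whether there are enough torsion actions even when $\G$ is finite. For $\mathbb{Z}/2$ this asks whether an action on $N$ is equivariantly $KK$-contractible as soon as $N$ and $N\rtimes\mathbb{Z}/2$ are $KK$-contractible. This is true inside the equivariant bootstrap class; see \cite{Me2,MNa} for the universal coefficient theorems available there.

We answer both questions. We prove that $\widehat{\G}$ has the strong Baum-Connes property if and only if
\[
C(\G)\in\big\langle S^{op}\otimes T\ \big|\ S,T \mbox{ torsion actions of }\G\big\rangle\subset\KK^{\G^{cop}\times\G},
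\]
where $C(\G)$ carries the left and right translations (Theorem \ref{theo.main}). In the torsion-free case the condition is $C(\G)\in\langle\C\rangle$. We deduce that the property passes to direct products (Theorem \ref{theo.products}), and that it makes the full and reduced C$^*$-algebras of the Drinfeld double $KK$-equivalent (Theorem \ref{theo.double}). We also deduce that it \emph{fails whenever $\widehat{\G}$ has a non-trivial finite quantum subgroup} (Theorem \ref{theo.finite}). The obstruction comes from the simple objects with non-trivial twist in a Drinfeld centre, which no torsion action detects. In particular, the dual of a compact Lie group has the strong Baum-Connes property if and only if the group is connected. A footnote in \cite{DMN} announces that connectedness can be removed from the theorem of Meyer and Nest; with the subcategory defined in \cite[Section 5.1]{DMN}, this is not possible.

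The difficulty is to pass from a statement about all algebras with one action to a statement about an algebra with two commuting actions. We do this by constructing a very rigid $\G$-C$^*$-algebra $A$. Its weak closure carries a minimal action, and its fixed point algebra is tracial and generated by a group with property (T). We start from free product actions, as in the work of Y.~Ueda and D.~Shlyakhtenko \cite{Ue,SU}. We then impose infinitely many equations, indexed by a hyperbolic group, which can be solved one variable at a time. Property (T) follows from bounded generation, as in \cite{Sha}. The closest earlier results that we know are the Rips constructions with Kazhdan kernel \cite{OW,BO} and the embedding theorem for property (T) factors of \cite{CDI}. See Section \ref{sec.rigid}.

We then recover $C(\G)$, with both of its actions, as the corner cut out by a Kazhdan projection in an ideal of a tensor product of $A$ with $A^{op}$. The use of such a projection goes back to G.~Skandalis \cite{Sk}, who worked with the kernel of the map from the maximal to the minimal tensor product. We define our ideal by a compactness condition which is functorial for completely positive maps, in the spirit of \cite{BEW}. See Section \ref{sec.functor}. The applications are in Section \ref{sec.BC}.

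Two limits of these results should be stated. They concern the strong property: for a finite quantum group the assembly map itself is trivially an isomorphism. Moreover $A$ is not nuclear, and we do not know whether there are nuclear counterexamples for finite groups.

\section{\textsc{Preliminaries}}

\subsection{Conventions and notations}

C$^*$-algebras are separable, apart from multiplier algebras and von Neumann algebras. We write $\odot$ and $\otimes$ for the algebraic and the minimal tensor product, $[\,\cdot\,]$ for the closed linear span, and c.p.\ for completely positive. We use leg numbering. If $\mathcal{S}$ is a class of objects in a triangulated category, $\langle\mathcal{S}\rangle$ is the smallest triangulated subcategory which contains $\mathcal{S}$ and is closed under countable direct sums. It is also closed under retracts.

\subsection{Compact quantum groups and their actions}

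We refer to \cite{NT,DC} for the following facts. Compact quantum groups $\G=(C(\G),\Delta)$ are taken in reduced form, with Haar state $h$ and Woronowicz characters $f_z$. Representations are unitary. For a representation $u$ on $H_u$ we put $Q_u=(id\otimes f_1)(u)$, a positive self-adjoint operator. We have $Q_{u\otimes v}=Q_u\otimes Q_v$. If $u$ is finite dimensional, then $\Tr(Q_u)\geq\dim H_u$, and $\Tr(Q_u\,\cdot)$ is invariant for the action $Ad_u$ on $\B(H_u)$.

A (left) action is a coassociative $*$-homomorphism $\delta:D\to D\otimes C(\G)$ with $[\delta(D)(1\otimes C(\G))]=D\otimes C(\G)$. We call $D$ a $\G$-C$^*$-algebra if $\delta$ is injective. For any action, the \emph{core} $D_{\alg}$, which is the span of the spectral subspaces, is a dense $\mathrm{Pol}(\G)$-comodule $*$-algebra. The map $E_\delta=(id\otimes h)\delta$ is a conditional expectation onto the fixed point algebra $D^\delta$, which contains an approximate unit for $D$. The \emph{reduction} $D/\ker\delta$ is a $\G$-C$^*$-algebra, and $E_\delta$ is faithful on it. The spectral subspaces of an ergodic action are finite dimensional \cite{Boca}.

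For a representation $u$ we write $D_u$ for $\K(H_u)\otimes D$ with the action $Ad(u_{13})\circ(id\otimes\delta)$. It is equivariantly Morita equivalent to $D$ if $u\neq0$.

Right actions of $\G$ are identified with actions of $\G^{cop}$. By means of the unitary antipode, $D\mapsto D^{op}$ exchanges left and right $\G$-C$^*$-algebras. We put
\[
\G^e:=\G^{cop}\times\G .
\]
An action of $\G^e$ is a pair of commuting right and left actions of $\G$. We regard $C(\G)$ as a $\G^e$-C$^*$-algebra, both actions being given by $\Delta$.

Let $\lambda$ and $\rho$ be the two commuting regular representations of $C(\G)$ on $L^2(\G)$, and let $V_\G$, $W_\G$ be the right and left fundamental unitaries, as in \cite[Section 2.2]{DMN}. For a left $\G$-C$^*$-algebra $(D,\delta)$ and a right $\G$-C$^*$-algebra $(P,\beta)$, the reduced two-sided crossed product \cite[Section 5.2]{DMN} is
\[
D\rtimes\G\ltimes P=\big[(id\otimes\lambda)\delta(D)_{12}\ c_0(\widehat{\G})_2\ (\rho\otimes id)\beta(P)_{23}\big]\subset D\otimes\K(L^2(\G))\otimes P .
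\]

A (unitary) \emph{Yetter-Drinfeld module} is a Hilbert space $Z$ with a representation $z$ of $\G$ and a unital $*$-representation $\pi_Z$ of $\mathrm{Pol}(\G)$ such that
\begin{equation}\label{eq.YD}
z\,(\pi_Z\otimes id)\Delta^{op}(a)=(\pi_Z\otimes id)\Delta(a)\,z,\qquad a\in\mathrm{Pol}(\G).
\end{equation}
These are the unitary representations of the Drinfeld double $D(\G)$, see \cite{DFY}.

\subsection{Torsion and the strong Baum-Connes property}

We denote by $\KK^\G$ the equivariant Kasparov category, triangulated by the mapping cone triangles \cite{NV}. We write $T\in\Tor(\widehat{\G})$ if $T$ is a finite dimensional ergodic $\G$-C$^*$-algebra.

\begin{defi}
Put $\Lh=\langle C\otimes T\mid C\in\KK,\ T\in\Tor(\widehat{\G})\rangle$. We say that $\widehat{\G}$ has the strong Baum-Connes property if $\Lh=\KK^\G$.
\end{defi}

By Baaj-Skandalis duality this is the equality $\mathscr{L}_{\widehat{\G}}=\KK^{\widehat{\G}}$, in the notation of \cite[Section 5.1]{DMN}. For a torsion-free classical group it is the usual strong Baum-Connes property. For a classical group with torsion the usual definition allows more generators, namely all algebras induced from finite subgroups.

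\begin{theo}[Arano-Skalski \cite{AS}]\label{theo.AS}
There are countably many torsion actions up to equivariant Morita equivalence. For each torsion action $T$, the functor $j_T(D)=D\rtimes\G\ltimes T^{op}$ satisfies
\[
KK^\G(C\otimes T,D)\cong KK(C,j_T(D))
\]
naturally in $C$ and $D$. The subcategories $\Lh$ and $\{N\mid j_T(N)\cong0\mbox{ for all }T\}$ are complementary in $\KK^\G$.
\end{theo}

Hence $KK^\G_*(T,\cdot)$ takes countable values and commutes with countable direct sums. If $D$ is finite dimensional, $KK^\G(T,D)=K_0(j_T(D))$ is the Grothendieck group of finite dimensional equivariant Hilbert $T$-$D$-bimodules.

\begin{defi}
A functor $\Phi$ from $\G$-C$^*$-algebras to $\HH$-C$^*$-algebras is called \emph{admissible} if:
\begin{enumerate}[i)]
\item it sends extensions with an equivariant contractive c.p.\ section to extensions;
\item it commutes naturally with $c_0$-direct sums and with $C_0(X)\otimes\cdot\,$, for $X$ with the trivial action;
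\item it sends each inclusion $D_u\subset D_{u\oplus v}$, $u\neq0$, to the inclusion of a full corner given by an invariant multiplier projection.
\end{enumerate}
\end{defi}

The functor to $\KK^\G$ is universal among split exact, stable, homotopy invariant functors \cite[Theorem 4.4]{NV}, and an admissible functor preserves mapping cones by i) and ii). So an admissible functor induces a triangulated functor $\KK^\G\to\KK^\HH$ which commutes with countable direct sums. In particular it maps $\langle\mathcal{S}\rangle$ into $\langle\Phi(\mathcal{S})\rangle$. Natural transformations descend as well, because every morphism of $\KK^\G$ is a composition of classes of equivariant $*$-homomorphisms and inverses of such classes.

\section{\textsc{Minimal actions with property (T)}}\label{sec.rigid}

In this section we fix a compact quantum group $\G$ and an infinite torsion-free hyperbolic group $\Lambda$ with property (T), for instance a torsion-free cocompact lattice in $Sp(2,1)$ \cite{BHV}. Such a group is non-elementary, and its non-trivial conjugacy classes are infinite. We enumerate $\Lambda$ so that the word length $|\cdot|$ is non-decreasing. This gives a total order on $\Lambda$ in which each element has finitely many predecessors.

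\subsection{A triangular system over a hyperbolic group}

\begin{lem}\label{lem.triangular}
Let $(F_n)_{n\in\mathbb{N}}$ be finite subsets of $\Lambda$. There are elements $a_n\neq b_n$ of $\Lambda\setminus F_n$ with the following properties.
\begin{enumerate}[i)]
\item For all $n$ and $g\in\Lambda$, the largest element $m(n,g)$ of $gF_n\cup\{ga_n,gb_n\}$ is $ga_n$ or $gb_n$, and it has length at least $2$.
\item The map $m:\mathbb{N}\times\Lambda\to\Lambda$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
We use standard facts on hyperbolic groups \cite{GH}. Put $(g|k)=\frac12(|g|+|k|-|g^{-1}k|)$, and fix $\kappa$ such that $(g|k)\geq\min\{(g|l),(l|k)\}-\kappa$ for all $g,k,l$. Choose pairwise disjoint open subsets $O_n,O_n'$ ($n\in\mathbb{N}$) of $\Lambda\cup\partial\Lambda$, each meeting $\partial\Lambda$.

Fix $n$. Choose elements $c,d$ of infinite order whose repelling fixed points lie in $O_n$ and $O_n'$ respectively, and whose attracting fixed points are distinct. Then $(c^k|d^l)\leq C$ for some $C$ and all $k,l\geq0$. We take $a=c^k$ and $b=d^l$ with $k,l$ large and $\big||a|-|b|\big|\leq|d|$. For large exponents, $a$ and $b$ are distinct and lie outside $F_n$.

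Let $g\in\Lambda$. One of $(g^{-1}|a)$, $(g^{-1}|b)$ is at most $C+\kappa$. Since $|ga|=|g|+|a|-2(g^{-1}|a)$, and likewise for $b$, we get
\[
\max\{|ga|,|gb|\}\geq|g|+\max\{|a|,|b|\}-C',\qquad C'=2C+2\kappa+|d| .
\]
The constant $C'$ does not depend on $g,k,l$. So i) holds for all $g$ once $k,l$ are large. If $|ga|\geq|gb|$, the same estimate gives
\[
\big((ga)^{-1}\,\big|\,a^{-1}\big)=\tfrac12\big(|ga|+|a|-|g|\big)\geq|a|-C'/2 .
\]
As $k\to\infty$, $a^{-1}$ tends to the repelling point of $c$. Hence, for $k$ large, $(ga)^{-1}\in O_n$ for all such $g$. In the same way $(gb)^{-1}\in O'_n$ whenever $|gb|\geq|ga|$. Put $a_n=a$ and $b_n=b$. Then $m(n,g)$ determines $n$ and determines which of $a_n,b_n$ occurs. Hence it determines $g$.
\end{proof}

\subsection{Elimination of free variables}

For $x\in\Irr(\G)$, equip $\B(\C\oplus H_x)$ with the adjoint action of $1\oplus u^x$ and with the invariant state proportional to $\Tr((1\oplus Q_{u^x})\,\cdot)$. Let $\F$ be the full unital free product of these matrix algebras and of copies of $C(S^1)$ generated by unitaries $y_g$, $g\in\Lambda$. For $X\subset\Lambda$, let $\F_X\subset\F$ be generated by all the matrix algebras and by the $y_g$ with $g\in X$. It is again a full free product.

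Declaring the $y_g$ invariant gives an action $\alpha$ of $\G$ on $\F$. It commutes with the action of $\Lambda$ which fixes the matrix algebras and satisfies $g\cdot y_k=y_{gk}$. Let $\varphi_0$ be the free product state for which the $y_g$ are Haar unitaries. It is invariant under $\G$ and $\Lambda$. It extends to a faithful normal state on the von Neumann algebraic free product, whose modular group is the free product of the modular groups. Checking on the free factors, we get
\begin{equation}\label{eq.modular}
\sigma^{\varphi_0}_t=(id\otimes f_{it})\alpha
\end{equation}
on the algebraic free product. The invariant elements of the latter are dense in $\F^\alpha$. Therefore
\begin{equation}\label{eq.centralizer}
\varphi_0(wc)=\varphi_0(cw),\qquad w\in\F^\alpha,\ c\in\F .
\end{equation}

Choose a countable $\Lambda$-invariant group $\mathcal{U}=\{v_n\mid n\in\mathbb{N}\}$ of unitaries in $\bigcup_{X\text{ finite}}\F_X^\alpha$ which contains the $y_g$ and spans a dense subspace of $\F^\alpha$. Choose finite sets $F_n$ with $v_n\in\F_{F_n}$, and let $a_n,b_n,m$ be given by Lemma \ref{lem.triangular}. We want to impose the equations
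\begin{equation}\label{eq.relations}
y_{ga_n}\,y_{gb_n}=g\cdot v_n,\qquad (n,g)\in\mathbb{N}\times\Lambda .
\end{equation}
We call $r=(n,g)$ a \emph{relation}. Its \emph{ends} are $ga_n$ and $gb_n$, and its \emph{support} is $gF_n\cup\{ga_n,gb_n\}$. The group $\Lambda$ acts on relations by left translation.

If $k$ is an end of $r$, then $y_k$ occurs exactly once in the corresponding equation, which we can solve for $y_k$. Let $s_{r,k}$ be the endomorphism of $\F$ which replaces $y_k$ by this solution and fixes all other generators. For a set $\R$ of relations, let $s_\R$ be the endomorphism which fixes the matrix algebras and is given recursively by
\[
s_\R(y_k)=\begin{cases}s_\R\big(s_{r,k}(y_k)\big)&\mbox{if }k=m(r)\mbox{ with }r\in\R,\\ y_k&\mbox{if }k\notin m(\R).\end{cases}
\]
This makes sense because $m$ is injective and $s_{r,m(r)}(y_{m(r)})$ involves only variables of index smaller than $m(r)$. All these endomorphisms are $\G$-equivariant, since they send the $y_k$ to invariant unitaries. We put $\varphi_\R=\varphi_0\circ s_\R$. When $\R$ is the set of all relations we write $s_\infty$ and $\varphi_\infty$.

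The order on $\Lambda$ is not translation invariant. The next lemma shows that the states $\varphi_\R$ nevertheless satisfy a recursion which does not refer to it. Call $(r,k)$ a \emph{leaf} of $\R$ if $r\in\R$ and $k$ is an end of $r$ lying in the support of no other relation of $\R$.

\begin{lem}\label{lem.leaf}
If $\R$ is finite and $(r,k)$ is a leaf of $\R$, then $\varphi_\R=\varphi_{\R\setminus\{r\}}\circ s_{r,k}$.
\end{lem}
\begin{proof}
We use induction on the size of $\R$. Let $r_0\in\R$ be such that $k_0=m(r_0)$ is largest. By Lemma \ref{lem.triangular}, $(r_0,k_0)$ is a leaf. By definition $s_\R=s_{\R\setminus\{r_0\}}\circ s_{r_0,k_0}$, so the formula holds for this leaf.

Suppose that $r\neq r_0$. Then $k$ is not in the support of $r_0$, and $k_0$ is not in the support of $r$. So $s_{r,k}$ and $s_{r_0,k_0}$ commute. Using the induction hypothesis twice,
\[
\varphi_\R=\varphi_{\R\setminus\{r,r_0\}}\circ s_{r,k}\circ s_{r_0,k_0}=\varphi_{\R\setminus\{r,r_0\}}\circ s_{r_0,k_0}\circ s_{r,k}=\varphi_{\R\setminus\{r\}}\circ s_{r,k}.
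\]

Suppose now that $r=r_0$ and $k\neq k_0$. The equation reads $y_iy_j=v$, where neither $i$ nor $j$ lies in another support. Put $s=s_{\R\setminus\{r\}}$ and $\F'=\F_{\Lambda\setminus\{i,j\}}$. Then $s$ fixes $y_i,y_j$ and preserves $\F'$, and $w=s(v)$ is an invariant unitary in $\F'$. The two maps $s\circ s_{r,i}$ and $s\circ s_{r,j}$ agree on $\F'$. They send $(y_i,y_j)$ to $(wy^*,y)$, with $y=y_j$ in the first case and $y=y_i^*w$ in the second. So it suffices to show that $y_i^*w$ is, like $y_j$, a Haar unitary free from $\F'$ for $\varphi_0$.

A unitary $y$ has this property if and only if
\[
\varphi_0(c_0y^{\epsilon_1}c_1\cdots y^{\epsilon_p}c_p)=0
\]
whenever $p\geq1$, $\epsilon_l=\pm1$, $c_l\in\F'$, and $\varphi_0(c_l)=0$ for each $0<l<p$ with $\epsilon_l\neq\epsilon_{l+1}$. This holds for $y=y_i^*$. Replacing $y_i^*$ by $y_i^*w$ either leaves such a constrained $c_l$ unchanged or replaces it by $wc_lw^*$. By \eqref{eq.centralizer} it remains centred, so the condition holds for $y_i^*w$.
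\end{proof}

\begin{pro}\label{pro.invariant}
The state $\varphi_\infty$ is $\Lambda$-invariant.
\end{pro}
\begin{proof}
Every non-empty finite $\R$ has a leaf $(r,k)$. Then $(gr,gk)$ is a leaf of $g\R$, and $s_{gr,gk}\circ g=g\circ s_{r,k}$. By Lemma \ref{lem.leaf} and induction, $\varphi_{g\R}\circ g=\varphi_\R$ for all finite $\R$.

We have $s_\R(y_k)=s_\infty(y_k)$ as soon as $\R$ contains the finitely many relations $r$ with $m(r)\leq k$. So $\varphi_\infty$ is the pointwise limit of the $\varphi_\R$ along the directed set of all finite $\R$. Translation by $g$ is an automorphism of this directed set, and the claim follows.
\end{proof}

\subsection{Construction of the action}

Given a $\G$-C$^*$-algebra $(A,\alpha)$ with a faithful invariant state $\varphi$, we denote by $(L^2(A),\xi_0)$ the GNS construction. We denote by $U$ the representation of $\G$ on $L^2(A)$ given by $U(a\xi_0\otimes\eta)=\alpha(a)(\xi_0\otimes\eta)$, which implements $\alpha$.

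\begin{theo}\label{theo.rigid}
Let $\G$ be a compact quantum group. There exist a unital $\G$-C$^*$-algebra $(A,\alpha)$, a faithful invariant state $\varphi$ and a countable group $\Gamma$ of unitaries in $A^\alpha$ with the following properties.
\begin{enumerate}[i)]
\item $\Gamma$ has property (T) and spans a dense subspace of $A^\alpha$.
\item The vector $\xi_0$ is separating for $\M=A''$, with modular operator $\nabla=Q_U$. The representation $U$ contains every irreducible representation of $\G$.
\item If $J$ is the modular conjugation, the only vectors of $L^2(A)$ fixed by all $wJwJ$, $w\in\Gamma$, are the multiples of $\xi_0$.
\end{enumerate}
In particular $\G$ acts minimally on $\M$, and $\M^\alpha$ is a II$_1$ factor with property (T).
\end{theo}
\begin{proof}
Let $\Lambda_0$ be the complement of the range of $m$. It contains all elements of length at most $1$. The map $s_\infty$ is a $\G$-equivariant retraction of $\F$ onto $\F_{\Lambda_0}$. So the image $A_0$ of $\F$ in the GNS representation of $\varphi_\infty$ is the reduced free product of the matrix algebras and of the Haar unitaries $y_k$, $k\in\Lambda_0$. It is a $\G$-C$^*$-algebra, and the equations \eqref{eq.relations} hold in it. By Proposition \ref{pro.invariant}, $\Lambda$ acts on $A_0$, preserving the state and commuting with $\G$.

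Put $A=A_0\rtimes_r\Lambda$, where $\G$ fixes the canonical unitaries of $\Lambda$, and let $\varphi$ be the dual state. Let $\Gamma$ be generated by $\Lambda$ and by the image of $\mathcal{U}$, which $\Lambda$ normalises. Applying $E_\alpha$, we see that $\Gamma$ spans a dense subspace of $A^\alpha$.

In $A$ we have $y_g=gy_eg^{-1}$ and $v_n=y_{a_n}y_{b_n}$. Hence
\[
\Gamma=\Lambda\,y_e\,\Lambda\,y_e\,\Lambda .
\]
Since $\Lambda$ has property (T), there is $C>0$ such that, in any unitary representation, a unit vector moved by at most $\varepsilon$ by the generators of $\Lambda$ is moved by at most $C\varepsilon$ by all of $\Lambda$. If in a representation of $\Gamma$ it is also moved by at most $\varepsilon$ by $y_e$, then it is moved by at most $(3C+2)\varepsilon$ by all of $\Gamma$. For small $\varepsilon$, the element of least norm in the closed convex hull of its orbit is a non-zero invariant vector. This proves i).

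Formula \eqref{eq.modular} holds on $A_0$, and both of its sides fix $\Lambda$. This gives $\nabla=Q_U$. The subspace $\B(\C,H_x)\subset A$ is a copy of $u^x$. This proves ii).

The group $\Gamma$ lies in the centraliser of $\varphi$, so $wJwJa\xi_0=waw^*\xi_0$ for $w\in\Gamma$. Conjugation by $\Lambda$ permutes the summands of $L^2(A)=\bigoplus_gL^2(A_0)g$, with infinite orbits for $g\neq e$. So a fixed vector lies in $L^2(A_0)$. For $k\in\Lambda_0$, the decomposition of the free product into reduced words shows that conjugation by $y_k$ is a multiple of the bilateral shift on $L^2(A_0)\ominus L^2(C^*(y_k))$. So a fixed vector lies in $L^2(C^*(y_k))$. Using two different values of $k$ gives iii).

By iii), $(\M^\alpha)'\cap\M=\C$, and by ii) the action is faithful. So it is minimal. The infinite dimensional factor $\M^\alpha=\Gamma''$ has the trace $\varphi$. It has property (T) because it is generated by a group with property (T).
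\end{proof}

\begin{rem}
For a minimal action and an irreducible representation $u$, the inclusion of $\M^\alpha$ in the fixed point algebra of $\B(H_u)\otimes\M$ is irreducible of index $\Tr(Q_u)^2$, see \cite{Ue}. Taking $\G=SU_q(2)$, we see that every real number greater than $4$ is the index of an irreducible inclusion of II$_1$ factors with property (T).
\end{rem}

\section{\textsc{Recovering the two-sided regular action}}\label{sec.functor}

We keep the notation of Theorem \ref{theo.rigid}, and put $B=JAJ\subset\M'$. By \cite[Proposition 3.7]{Va}, the formula
\[
\beta(b)=\big(U^*(b\otimes1)U\big)_{21}
\]
defines a right action of $\G$ on $B$, which identifies $B$ with $A^{op}$. It extends normally to $\M'$, and $B^\beta=JA^\alpha J$. The aim of this section is the following result.

\subsection{A functor to two-sided actions}

\begin{theo}\label{theo.functor}
There is an admissible functor $\Phi$ from $\G$-C$^*$-algebras to $\G^e$-C$^*$-algebras such that:
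\begin{enumerate}[i)]
\item if $C$ has the trivial action and $T\in\Tor(\widehat{\G})$, then the left action on $\Phi(C)$ is trivial and $\Phi(C\otimes T)\cong\Phi(C)\otimes T$;
\item $C(\G)$ is a retract of $\Phi(A)$ in $\KK^{\G^e}$.
\end{enumerate}
\end{theo}

We construct $\Phi$ and prove i) here. Item ii) is Proposition \ref{pro.retract}.

Let $(D,\delta)$ be a $\G$-C$^*$-algebra. A \emph{normal pair} for $D$ consists of a representation $\pi$ of $D$ and a commuting normal unital representation $\pi'$ of $\M'$ on a Hilbert space. Let $D\otimes_\nu B$ be the completion of $D\odot B$ with respect to all normal pairs; this is the norm \emph{nor} of \cite{EL}. If $(\pi,\pi')$ is a normal pair, so are $((\pi\otimes\lambda)\delta,\pi'\otimes1)$ and $(1\otimes\pi,(\lambda\otimes\pi')\beta)$. Hence $\delta$ and $\beta$ induce an action of $\G^e$ on $D\otimes_\nu B$, which need not be injective.

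Let $\theta:D\to\B(H)$ be a c.p.\ map whose range commutes with a normal representation of $\M'$. This representation lifts to a normal representation on the minimal Stinespring dilation of $\theta$ \cite[Theorem 1.3.1]{Arv}. So $d\otimes b\mapsto\theta(d)b$ is a compression of a normal pair, and extends to a c.p.\ map
\[
\widetilde\theta:D\otimes_\nu B\to\B(H).
\]
It follows that $\cdot\otimes_\nu B$ is functorial for c.p.\ maps. It also preserves inclusions of ideals, and $(C\otimes D)\otimes_\nu B=C\otimes(D\otimes_\nu B)$ if $C$ is nuclear.

\begin{defi}
Let $I(D)$ be the set of $z\in D\otimes_\nu B$ such that $\widetilde\theta(z)$ is a compact operator on $H_u\otimes L^2(A)$ for every finite dimensional representation $u$ and every equivariant c.p.\ map $\theta:D\to A_u$. Let $I_0(D)$ be the largest $\G^e$-subcomodule of $(D\otimes_\nu B)_{\alg}$ contained in $I(D)$. We define $\Phi(D)$ as the reduction of the closure of $I_0(D)$.
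\end{defi}

\begin{lem}\label{lem.ideal}
Let $D,D'$ be $\G$-C$^*$-algebras and $u$ a finite dimensional representation.
\begin{enumerate}[i)]
\item If $\psi:D\to D'$ is an equivariant c.p.\ map, then $(\psi\otimes id)(I(D))\subset I(D')$.
\item $I(D)$ is a closed two-sided ideal of $D\otimes_\nu B$.
\item $I(D_u)=\B(H_u)\otimes I(D)$.
\item $I(C\otimes T)=I(C)\otimes T$ if $C$ has the trivial action and $T\in\Tor(\widehat{\G})$.
\end{enumerate}
\end{lem}
\begin{proof}
Item i) follows by composing maps. If $\theta:D\to A_v$ is equivariant and c.p., so is $id\otimes\theta:D_u\to A_{u\otimes v}$. Therefore
\begin{equation}\label{eq.half}
I(D_u)\subset\B(H_u)\otimes I(D).
\end{equation}

Clearly $I(D)$ is a closed $B$-bimodule. Suppose that $d_1,\dots,d_n\in D$ satisfy $\delta(d_j)=\sum_id_i\otimes u_{ij}$ for a representation $u$. Then $d\mapsto(d_i^*dd_j)_{i,j}$ is an equivariant c.p.\ map $D\to D_u$. By i) and \eqref{eq.half}, $d_i^*I(D)d_j\subset I(D)$. Any two elements of $D_{\alg}$ lie in the span of such a family. Using an approximate unit, we get ii).

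By ii), $I(D_u)=\B(H_u)\otimes I'$ for an ideal $I'$, which is contained in $I(D)$ by \eqref{eq.half}. Let $e$ be the projection onto an invariant vector of $\overline u\otimes u$. The map $d\mapsto e\otimes d$ from $D$ to $(D_u)_{\overline u}$ is equivariant. So i) and \eqref{eq.half} give $e\otimes I(D)\subset\B(H_{\overline u})\otimes\B(H_u)\otimes I'$. This proves iii).

In iv), the inclusion $\supset$ follows from ii) and from i) applied to $c\mapsto c\otimes1$. For the other inclusion, let $u$ be the representation of $\G$ on $L^2(T)$. Then $C\otimes T$ embeds equivariantly in $C_u$, and we apply i) and \eqref{eq.half}.
\end{proof}

\begin{proof}[Proof of admissibility and of Theorem \ref{theo.functor}.i)]
By Lemma \ref{lem.ideal}, $I_0(D)$ is an invariant $*$-ideal in the core of $D\otimes_\nu B$, and it is preserved by equivariant c.p.\ maps. So $\Phi(D)$ is a $\G^e$-C$^*$-algebra, functorial for equivariant $*$-homomorphisms and for equivariant c.p.\ maps. Items iii) and iv) of the lemma pass to the largest subcomodules and then to the reductions. They give $\Phi(D_u)=\Phi(D)_u$ for finite dimensional $u$, and Theorem \ref{theo.functor}.i).

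If equivariant contractive c.p.\ maps $\psi_n:D\to D$ converge pointwise to the identity, so do the $\Phi(\psi_n)$. We apply this to compressions by invariant projections, and to finite rank approximations of the identity of $C_0(X)$. We obtain $\Phi(D_u)=\Phi(D)_u$ for all $u$, and the compatibility of $\Phi$ with $c_0$-direct sums and with $C_0(X)\otimes\cdot\,$.

Finally, let $q:D\to D/N$ be an equivariant quotient map with an equivariant contractive c.p.\ section $s$. Then $\Phi(N)\to\Phi(D)$ is injective, and $\Phi(s)$ is a section of $\Phi(q)$. So the kernel of $\Phi(q)$ is the closure of the set of elements $z'=z-(sq\otimes id)(z)$ with $z\in I_0(D)$. Such a $z'$ lies in $I_0(D)\cap(N\otimes_\nu B)$. Let $(e_n)$ be an approximate unit for $N$ in $N^\delta$. The maps $d\mapsto e_nde_n$ from $D$ to $N$ are equivariant and c.p. Hence $e_nz'e_n\in I_0(N)$, and these elements converge to $z'$. So the kernel of $\Phi(q)$ is $\Phi(N)$.
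\end{proof}

\subsection{The Kazhdan projection}

The map $w\mapsto w\otimes JwJ$ is a unitary representation of $\Gamma$ in $A\otimes_\nu B$. Let $p\in A\otimes_\nu B$ be the image of the Kazhdan projection of the full group C$^*$-algebra of $\Gamma$. It is $\G^e$-invariant. In every normal pair it acts as the projection onto the $\Gamma$-invariant vectors.

\begin{lem}\label{lem.central}
We have $p(1\otimes b)p=\langle\xi_0,b\xi_0\rangle\,p$ for all $b\in B$.
\end{lem}
\begin{proof}
Let $(\pi,\pi')$ be a normal pair, and let $\xi$ be a unit vector in the range of $p$. Then $\pi'(JwJ)\xi=\pi(w^*)\xi$ for $w\in\Gamma$. So the normal state $b\mapsto\langle\xi,\pi'(b)\xi\rangle$ on $\M'$ is invariant under conjugation by $JwJ$. The unique vector which represents this state in the natural positive cone of $L^2(A)$ is therefore fixed by all $wJwJ$. By Theorem \ref{theo.rigid}.iii) it is $\xi_0$.
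\end{proof}

\begin{pro}\label{pro.compact}
The projection $p$ belongs to $I_0(A)$.
\end{pro}
\begin{proof}
Since $p$ is invariant, it suffices to show that $p\in I(A)$. Let $\theta:A\to A_u$ be equivariant and c.p., and put $X=\widetilde\theta(p)\geq0$. We show that $X$ has finite trace.

By dilation there are a normal pair $(\pi,\pi')$ on a Hilbert space $H$ and a bounded $\M'$-linear map $S:H_u\otimes L^2(A)\to H$ such that $S^*S=\theta(1)$ and $X=S^*pS$. Let $(\xi_k)$ be an orthonormal basis of $pH$. By Lemma \ref{lem.central}, the maps
\[
T_k:L^2(A)\to H,\qquad b\xi_0\mapsto\pi'(b)\xi_k\quad(b\in B),
\]
are $\M'$-linear isometries with pairwise orthogonal ranges. So $c_k=S^*T_k$ is a column with entries in $\M$, and
\[
\sum_kc_kc_k^*\leq\theta(1),\qquad X=\sum_k|c_k\xi_0\rangle\langle c_k\xi_0| .
\]
Since $\|\nabla^{1/2}c\xi_0\|^2=\varphi(cc^*)$ for $c\in\M$, we get
\begin{equation}\label{eq.qtrace}
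\sum_k\big\|(Q_u\otimes\nabla)^{1/2}c_k\xi_0\big\|^2\leq\big(\Tr(Q_u\,\cdot)\otimes\varphi\big)(\theta(1))<\infty .
\end{equation}

Now $X$ is a norm limit of linear combinations of the operators $\theta(w)(1\otimes JwJ)$, $w\in\Gamma$. As $\theta$ is equivariant, these are self-intertwiners of the representation $u\otimes U$. So $X=\bigoplus_xX_x\otimes1$ in the isotypic decomposition $H_u\otimes L^2(A)=\bigoplus_{x\in\Irr(\G)}K_x\otimes H_x$. By Theorem \ref{theo.rigid}.ii) we have $Q_u\otimes\nabla=Q_{u\otimes U}=\bigoplus_x1\otimes Q_{u^x}$. Hence the left hand side of \eqref{eq.qtrace} equals
\[
\sum_x\Tr(X_x)\Tr(Q_{u^x})\geq\sum_x\Tr(X_x)\dim H_x=\Tr(X).\qedhere
\]
\end{proof}

\begin{pro}\label{pro.retract}
The corner $p\Phi(A)p$ is $\G^e$-equivariantly isomorphic to $C(\G)$, and its inclusion in $\Phi(A)$ has a left inverse in $\KK^{\G^e}$.
\end{pro}
\begin{proof}
Let $\mu:A\otimes_\nu B\to\B(L^2(A))$ be the multiplication map, that is, $\mu=\widetilde\theta$ for $\theta=id_A$. Composing the left action of $\G$ on $A\otimes_\nu B$ with $\mu\otimes id$, we get a $*$-homomorphism
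\[
\Psi:A\otimes_\nu B\to\B(L^2(A))\otimes C(\G),\qquad a\otimes b\mapsto\alpha(a)(b\otimes1).
\]
As $I_0(A)$ is a subcomodule on which $\mu$ takes compact values, $\Psi$ maps it into $P=\K(L^2(A))\otimes C(\G)$.

Equip $P$ with the left action $id\otimes\Delta$, and with the right action obtained from
\[
Y\mapsto U_{12}^*(id\otimes\Delta)(Y)U_{12}
\]
by flipping the first two legs. Then $P=C(\G)_{U^*}$, where $U^*$ is viewed as a representation of the factor $\G^{cop}$ of $\G^e$. The map $\Psi$ is equivariant for the left actions by coassociativity. It is equivariant for the right actions because the displayed map sends $\alpha(a)$ to $\alpha(a)_{13}$ and $b\otimes1$ to $\beta(b)_{21}$. The action on $P$ is injective, so $\Psi$ factors through the reduction. We obtain an equivariant $*$-homomorphism $\Psi:\Phi(A)\to P$.

By Proposition \ref{pro.compact}, $p\in\Phi(A)$. By Theorem \ref{theo.rigid}.iii), $\Psi(p)=e_0\otimes1$, where $e_0$ is the projection onto the invariant vector $\xi_0$. So $\Psi$ restricts to a unital equivariant $*$-homomorphism
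\[
\Psi_0:p\Phi(A)p\to e_0\otimes C(\G)\cong C(\G).
\]
For $a\in A_{\alg}$ and $b\in B_{\alg}$, the element $\Psi_0(p(a\otimes b)p)$ is the matrix coefficient of $U$ at the vectors $b^*\xi_0$ and $a\xi_0$. Since $U$ contains all irreducible representations, $\Psi_0$ is surjective.

The fixed point algebra of $p\Phi(A)p$ is the closure of $p(A^\alpha\odot B^\beta)p$. For $w\in\Gamma$ and $b\in B$, Lemma \ref{lem.central} gives
\[
p(w\otimes b)p=p(1\otimes bJw^*J)p\in\C p .
\]
So the action on $p\Phi(A)p$ is ergodic. Its invariant state is faithful, and by equivariance it equals $h\circ\Psi_0$. Hence $\Psi_0$ is injective.

The composition of $\Psi_0^{-1}:C(\G)\to\Phi(A)$ with $\Psi:\Phi(A)\to P$ is the corner embedding $a\mapsto e_0\otimes a$. This is invertible in $\KK^{\G^e}$.
\end{proof}

\section{\textsc{Application: the strong Baum-Connes property}}\label{sec.BC}

\subsection{Reduction to a single object}

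\begin{theo}\label{theo.main}
Let $\G$ be a compact quantum group. The following are equivalent.
\begin{enumerate}[i)]
\item $\widehat{\G}$ has the strong Baum-Connes property.
\item The $\G$-C$^*$-algebra $A$ of Theorem \ref{theo.rigid} belongs to $\Lh$.
\item For every compact quantum group $\HH$ we have
\[
\KK^{\HH\times\G}=\langle E\otimes T\mid E\in\KK^\HH,\ T\in\Tor(\widehat{\G})\rangle .
\]
\item In $\KK^{\G^e}$ we have $C(\G)\in\langle S^{op}\otimes T\mid S,T\in\Tor(\widehat{\G})\rangle$.
\end{enumerate}
\end{theo}
\begin{proof}
Consider the auxiliary condition
\begin{equation}\label{eq.aux}
C(\G)\in\langle E\otimes T\mid E\in\KK^{\G^{cop}},\ T\in\Tor(\widehat{\G})\rangle\subset\KK^{\G^e}.
\end{equation}
Clearly i) implies ii), and iv) implies \eqref{eq.aux}. By Theorem \ref{theo.functor}, ii) implies \eqref{eq.aux}. Taking $\HH$ trivial shows that iii) implies i). Two implications remain.

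\emph{\eqref{eq.aux} implies iii).} Let $D$ be an $\HH\times\G$-C$^*$-algebra, with $\G$-action $\delta$. For a $\G^e$-C$^*$-algebra $P$, form $D\rtimes\G\ltimes P$ using the right action on $P$. The action of $\HH$ on $D$ and the left action of $\G$ on $P$ make it an $\HH\times\G$-C$^*$-algebra. An equivariant c.p.\ map $\psi$ in the variable $P$ induces the map $id\otimes id\otimes\psi$, and invariant full corners give full corners. So $P\mapsto D\rtimes\G\ltimes P$ is admissible. It sends $E\otimes T$ to $(D\rtimes\G\ltimes E)\otimes T$.

It sends $C(\G)$ to an algebra equivariantly Morita equivalent to $D$; this is Takesaki-Takai duality. Explicitly, $w=(W_\G)_{21}$ is a representation of $\G$ which commutes with $c_0(\widehat{\G})\otimes1$ and satisfies
\[
w^*(\rho\otimes id)\Delta(a)w=\rho(a)\otimes1,\qquad w^*(\lambda(a)\otimes1)w=(\lambda\otimes id)\Delta^{op}(a).
\]
Since $[c_0(\widehat{\G})\rho(C(\G))]=\K(L^2(\G))$, conjugation by $w_{23}^*$ maps $D\rtimes\G\ltimes C(\G)$ equivariantly onto $[\delta(D)_{13}\,\K(L^2(\G))_2]\cong D_w$. Applying the functor to \eqref{eq.aux} now gives iii).

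\emph{i) and iii) imply iv).} Passing to opposite algebras in i), we see that $\KK^{\G^{cop}}$ is generated by the objects $C\otimes S^{op}$. By iii), $\KK^{\G^e}$ is then generated by the objects $C\otimes R$, where $R$ runs through the algebras $S^{op}\otimes T$. These $R$ are torsion actions of $\G^e$. By Theorem \ref{theo.AS} there are countably many of them up to Morita equivalence, and the functors $KK^{\G^e}_*(R,\cdot)$ take countable values and commute with countable direct sums. Brown representability \cite{MN1,Dell} therefore gives a distinguished triangle
\[
\Sigma N\to L\to C(\G)\to N
\]
with $L$ in the subcategory generated by the $R$, and $KK_*^{\G^e}(R,N)=0$ for all $R$. We show that $N\cong0$.

Let $P$ be an ergodic $\G^e$-C$^*$-algebra and $e$ a central projection in $c_0(\widehat{\G^e})$. Only finitely many spectral subspaces of $P$ contribute to $e\,j_R(P)\,e$, so this corner is finite dimensional. Hence $j_R(P)$ is an AF-algebra. It follows that $j_R(C(\G))$ and $j_R(L)$ lie in the bootstrap class, and so does $j_R(N)$. The $K$-theory of $j_R(N)$ is $KK_*^{\G^e}(R,N)=0$. So $j_R(N)\cong0$ in $\KK$, and $KK_*^{\G^e}(C\otimes R,N)=0$ for all $C$ and $R$. These objects generate $\KK^{\G^e}$, so $N\cong0$.
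\end{proof}

\subsection{Quantum subgroups and direct products}

Subgroups and direct products have been studied under additional hypotheses in \cite{Ma2,Ma1}. The following lemma is elementary and does not use Theorem \ref{theo.main}.

\begin{lem}\label{lem.subgroups}
The strong Baum-Connes property passes to discrete quantum subgroups.
\end{lem}
\begin{proof}
Let $C(\HH)\subset C(\G)$ define a discrete quantum subgroup, and put $V=V_\G$. For a $\G$-C$^*$-algebra $D$, let $\Xi(D)$ be the closed span of the spectral subspaces of $D_V$ labelled by $\Irr(\HH)$. It is an $\HH$-C$^*$-algebra, functorial for equivariant c.p.\ maps. By Fell absorption, $\Xi(D_u)\cong\K(H_u)\otimes\Xi(D)$, compatibly with direct sums of representations. So $\Xi$ is admissible.

Let $D$ be an $\HH$-C$^*$-algebra, viewed as a $\G$-C$^*$-algebra. If $x,y\in\Irr(\HH)$ and $z\notin\Irr(\HH)$, then $x\otimes y\otimes\overline z$ contains no element of $\Irr(\HH)$. So the projection onto $L^2(\HH)$ commutes with $\Xi(D)$, and it cuts out the direct summand $D_{V_\HH}$. Thus $D$ is a retract of $\Xi(D)$ in $\KK^\HH$.

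We have $\Xi(C\otimes T)=C\otimes\Xi(T)$. So it remains to show that $Y=\Xi(T)$ is equivariantly Morita equivalent to a direct sum of torsion actions of $\HH$. Now $Y$ is a C$^*$-algebra of compact operators. If $e$ is a minimal projection in its fixed point algebra, then $eYe$ is a torsion action, and in particular has no non-trivial invariant ideals. So the invariant ideals $[YeY]$ are pairwise equal or orthogonal. They span a dense subspace of $Y$, because the fixed point algebra contains an approximate unit.
\end{proof}

\begin{theo}\label{theo.products}
The dual of $\HH\times\G$ has the strong Baum-Connes property if and only if $\widehat{\HH}$ and $\widehat{\G}$ both have it.
\end{theo}
\begin{proof}
One direction is Lemma \ref{lem.subgroups}. Suppose that both factors have the property. By Theorem \ref{theo.main}.iii), $\KK^{\HH\times\G}$ is generated by the objects $E\otimes T$. Hence it is generated by the objects $C\otimes S\otimes T$ with $S\in\Tor(\widehat{\HH})$ and $T\in\Tor(\widehat{\G})$. Each $S\otimes T$ is a torsion action of $\HH\times\G$.
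\end{proof}

\subsection{Finite quantum subgroups}

We need some facts on fusion categories; our general reference is \cite{EGNO}. Let $\mathcal{C}$ be a pseudo-unitary fusion category with its positive spherical structure. Its centre $\mathcal{Z}(\mathcal{C})$ is modular. So the minimal idempotents $e_X$ of the commutative algebra $K_0(\mathcal{Z}(\mathcal{C}))\otimes\C$ are labelled, through the $S$-matrix, by the simple objects $X$ of $\mathcal{Z}(\mathcal{C})$. We write $\vartheta_X$ for the twist of $X$.
\begin{enumerate}[(a)]
\item If the image of $e_X$ in $K_0(\mathcal{C})\otimes\C$ under the forgetful functor is non-zero, then $X$ is a summand of the object of $\mathcal{Z}(\mathcal{C})$ induced from the unit of $\mathcal{C}$ \cite[Theorem 2.13]{Os}. This induced object has trivial twist \cite[Section 2]{Os}, so $\vartheta_X=1$.
\item Let $T$ be a connected separable algebra in $\mathcal{C}$, and $\mathcal{C}_T$ the fusion category of $T$-bimodules in $\mathcal{C}$. Then $Z\mapsto Z\otimes T$ gives a braided equivalence $\mathcal{Z}(\mathcal{C})\to\mathcal{Z}(\mathcal{C}_T)$ \cite{Sch}. The category $\mathcal{C}_T$ is again pseudo-unitary, so this equivalence preserves the $S$-matrix and the twists.
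\item If $\mathcal{C}$ has more than one simple object, then $\vartheta_X\neq1$ for some $X$. Otherwise the braiding of $\mathcal{Z}(\mathcal{C})$ would be symmetric, contradicting modularity.
\end{enumerate}

\begin{theo}\label{theo.finite}
A discrete quantum group with a non-trivial finite quantum subgroup does not have the strong Baum-Connes property.
\end{theo}
\begin{proof}
By Lemma \ref{lem.subgroups} we may assume that $\G$ is finite and non-trivial. Put $\mathcal{C}=\mathrm{Rep}(\G)$. Then $\mathcal{Z}(\mathcal{C})$ is the category of finite dimensional Yetter-Drinfeld modules. For such a module $(Z,z,\pi_Z)$ and a $\G^e$-C$^*$-algebra $P$ with left action $\delta$, define
\[
\eta^Z_P:P\to P_z=\B(Z)\otimes P,\qquad x\mapsto(\pi_Z\otimes id)\big(\delta(x)_{21}\big).
\]
By \eqref{eq.YD} this $*$-homomorphism is equivariant for the left action. It is equivariant for the right action because the two actions on $P$ commute. It is natural in $P$, and compatible with direct sums and tensor products in $Z$. Using the Morita equivalence between $P_z$ and $P$, we obtain an action of the ring $K_0(\mathcal{Z}(\mathcal{C}))$ on $\KK^{\G^e}$ by natural endomorphisms of the identity, compatible with suspension.

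By (c) we can choose $X$ with $\vartheta_X\neq1$. Put
\[
F_*(P)=e_X\cdot\big(KK_*^{\G^e}(C(\G),P)\otimes_{\mathbb{Z}}\C\big).
\]
This is a direct summand of a homological functor, hence homological. It commutes with countable direct sums, because $C(\G)$ is a torsion action of $\G^e$.

Let $T\in\Tor(\widehat{\G})$, which is a connected separable algebra in $\mathcal{C}$. On $S^{op}\otimes T$, the module $Z$ acts as the exterior product of $id_{S^{op}}$ with the class of the equivariant $T$-bimodule $Z\otimes T$. So the action factors through the map $K_0(\mathcal{Z}(\mathcal{C}))\to K_0(\mathcal{C}_T)$. By (b), and by (a) applied to $\mathcal{C}_T$, this map kills $e_X$. Hence $F_*(S^{op}\otimes T)=0$.

On $C(\G)$, the module $Z$ acts as the class of the $\G^e$-equivariant $C(\G)$-bimodule $Z\otimes C(\G)$. The functor $Z\mapsto Z\otimes C(\G)$ is fully faithful, since $Z$ is recovered as the space of invariant vectors for the right action. By the remark following Theorem \ref{theo.AS}, the map $K_0(\mathcal{Z}(\mathcal{C}))\to KK^{\G^e}(C(\G),C(\G))$ is therefore injective. Hence $F_0(C(\G))\neq0$, and condition iv) of Theorem \ref{theo.main} fails.
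\end{proof}

\begin{ex}
Let $\G=\mathbb{Z}/2$. Then $K_0(\mathcal{Z}(\mathcal{C}))=\mathbb{Z}[\chi,g]/(\chi^2-1,g^2-1)$. Here $\chi$ acts by tensoring with the sign representation, and $g$ acts by the automorphism of order two which defines the action. The idempotent in the proof is $\frac14(1-\chi)(1-g)$. There are two torsion actions: $g=1$ on $\C$, and $\chi=1$ on $C(\mathbb{Z}/2)$. So the idempotent vanishes on both.
\end{ex}

\begin{cor}\label{cor.classical}
\begin{enumerate}[i)]
\item The dual of a disconnected second countable compact group does not have the strong Baum-Connes property. The dual of a compact Lie group has it if and only if the group is connected.
\item Let $G$ be a non-trivial finite group. There is a separable $G$-C$^*$-algebra $N$ which is non-zero in $\KK^G$, although the twisted crossed products $N\rtimes_\omega H$ are $KK$-contractible for all subgroups $H\leq G$ and all $2$-cocycles $\omega$ on $H$. It does not belong to the equivariant bootstrap class.
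\end{enumerate}
\end{cor}
\begin{proof}
A disconnected compact group has a non-trivial finite quotient, whose dual is a finite quantum subgroup of its dual. So i) follows from Theorem \ref{theo.finite} and, in the connected case, from \cite{MN2}.

By Theorems \ref{theo.finite} and \ref{theo.AS} there is a non-zero $N\in\KK^G$ with $j_T(N)\cong0$ for all $T$. The torsion actions of $G$ are induced from irreducible projective representations of subgroups, so the $j_T(N)$ are Morita equivalent to the algebras $N\rtimes_\omega H$. The equivariant bootstrap class is generated by the torsion actions \cite{DEM}. As $N$ is non-zero and orthogonal to them, it lies outside this class.
\end{proof}

\subsection{The Drinfeld double}

\begin{theo}\label{theo.double}
If $\widehat{\G}$ has the strong Baum-Connes property, then the quotient map $C^*_f(D(\G))\to C^*_r(D(\G))$ is a $KK$-equivalence.
\end{theo}
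\begin{proof}
Let $P$ be a $\G^e$-C$^*$-algebra, and write $x\mapsto x_{(-1)}\otimes x_{(0)}\otimes x_{(1)}$ for the two coactions on $P_{\alg}$. Consider pairs consisting of a $*$-representation $\pi$ of $P_{\alg}$ and a representation $w$ of $\G$ on the same Hilbert space, such that
\[
w\big(\pi(x_{(0)})\otimes x_{(-1)}\big)=\big(\pi(x_{(0)})\otimes x_{(1)}\big)w .
\]
This exchange relation makes $P_{\alg}\odot c_{00}(\widehat{\G})$ a $*$-algebra. Let $\mathcal{T}_f(P)$ be its completion with respect to all such pairs. Let $\mathcal{T}_r(P)\subset P\otimes\K(L^2(\G))$ be its completion with respect to the pair
\[
\pi_r(x)=x_{(0)}\otimes\lambda(x_{(1)})\rho(x_{(-1)}),\qquad w=(V_\G)_{23}.
\]
Both functors are admissible, for the same reasons as ordinary crossed products: $\mathcal{T}_f$ is exact because pairs extend from invariant ideals, $\mathcal{T}_r$ is functorial for equivariant c.p.\ maps, and both preserve invariant full corners.

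If $E$ is the conditional expectation of $P$ onto its $\G^e$-fixed points, then
\begin{equation}\label{eq.expectation}
(E\otimes id)\big(\pi_r(x)(1\otimes\omega)\big)=E(x)\otimes\omega,\qquad x\in P_{\alg},\ \omega\in c_{00}(\widehat{\G}).
\end{equation}
Since $E$ is faithful, it follows that $P_{\alg}\odot c_{00}(\widehat{\G})$ embeds in $\mathcal{T}_r(P)$. For finite dimensional $P$ this $*$-algebra is an increasing union of finite dimensional $*$-subalgebras, so $\mathcal{T}_f(P)=\mathcal{T}_r(P)$. By Theorem \ref{theo.main}.iv), the map $\mathcal{T}_f(C(\G))\to\mathcal{T}_r(C(\G))$ is therefore a $KK$-equivalence.

By \eqref{eq.YD}, its source is $C^*_f(D(\G))$. By \eqref{eq.expectation}, its target is the completion on which $a\omega\mapsto h(a)\omega$ extends to a faithful conditional expectation onto $c_0(\widehat{\G})$. This completion is $C^*_r(D(\G))$.
\end{proof}

\begin{cor}
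A discrete quantum group which has both central property (T) and the strong Baum-Connes property is trivial.
\end{cor}
\begin{proof}
Central property (T) of $\widehat{\G}$ is equivalent to property (T) of $D(\G)$ \cite{Ar}. So the trivial representation gives a direct summand $\C$ of $C^*_f(D(\G))$. By Theorem \ref{theo.double} this summand survives in $C^*_r(D(\G))$. Hence the regular representation of $D(\G)$ has an invariant vector, so $D(\G)$ is compact and $\G$ is finite. Now apply Theorem \ref{theo.finite}.
\end{proof}

\end{document}
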